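\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bs}{b^{\star}}
\newcommand{\stimes}{\widehat{\otimes}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Quadratic White Noise by Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \'Sniady's theorem which represents quadratic
bosonic white noise on an explicit interacting Fock space. Adjointness and
the commutation relations are obtained by differentiating one formal
series. The norm estimates then follow from the commutation relations, with
optimal constants.
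\end{abstract}
\maketitle

\section{Introduction}
Accardi, Lu and Volovich \cite{ALV} gave a meaning to the squares of white
noise operators by putting $\delta^2=\gamma_0\delta$ with $\gamma_0>0$. The
resulting quadratic annihilation, creation and number operators are required
to satisfy
\begin{equation}\label{eq:swn}
\begin{gathered}
{}[b_\phi,\bs_\psi]=2\gamma_0\langle\phi,\psi\rangle+4N_{\bar\phi\psi},\\
[N_\zeta,\bs_\psi]=2\bs_{\zeta\psi},\qquad
[b_\psi,N_\zeta]=2b_{\bar\zeta\psi},
\end{gathered}
\end{equation}
and operators of the same kind are required to commute. The main result of
\'Sniady \cite[Theorems 2--4]{S} is a concrete Fock representation. He
writes down a scalar product and three families of operators on symmetric
tensors, and proves norm estimates, adjointness and commutation relations
for them. Our aim is a simpler proof of these three statements.

In \cite{S} adjointness is proved by rearranging sums over ordered
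partitions, and the estimates by bounding the summands of $b_\phi$ on
nonsymmetric tensors. Other constructions use a Kolmogorov decomposition
\cite{ALV}, Hilbert modules \cite{AS1} or L\'evy processes on Lie algebras
\cite{AFS}. Lytvynov \cite{L} identified the last one with the interacting
Fock space picture by means of the spectral theory of Jacobi fields. The
shortest earlier argument known to us is due to Floreani, Jansen and Wagner
\cite{FJW1}; see \cite{FJW2} for their formulation on the interacting Fock
space. In \cite{FJW1} adjointness comes from an integration by parts formula
for the Pascal point process, derived from the Mecke equation, and
commutators are evaluated as double integrals over point configurations.

In Sect.\ \ref{sec:space} we recall the definitions, and Sect.\
\ref{sec:proof} contains the proof. We apply the operators only to the
formal series $e(u)=\sum_k u^{\otimes k}$. There $\bs_\psi$ is a derivative
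in $u$, so a commutator with $\bs_\psi$ is computed by differentiating $u$ or
$u^2$. Adjointness amounts to splitting off the first term of a geometric
series, and the estimates come from a telescoping sum. No point process or
identity between measures is needed, no general tensor is manipulated, and
no question of convergence arises.

The ingredients are known. The series $e(u)$ is the quadratic exponential
vector, and its kernel (\ref{eq:kernel}) goes back to Boukas \cite{Bo}. In
\cite{AS2,ADS,AD} this kernel is derived from a representation already known
to exist; we argue in the opposite direction. The formulas of Lemma
\ref{lem:series} are those of the discrete series of $SU(1,1)$ \cite{Ba},
with one variable for each point of the underlying space; compare \cite{L}.
The telescoping argument is the usual one for ordinary bosons. The constant
it gives here was found in \cite{AD} for the particular vectors
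$(\bs_\phi)^k\Omega$.

In Sect.\ \ref{sec:relations} we specialize the constants. One correction is
needed: two of the relations printed in \cite[Theorem 4]{S} carry a factor
$2$ which the operators defined there do not produce. We therefore keep two
parameters. One choice gives exactly the operators of \cite{S}, and another
gives exactly (\ref{eq:swn}).

In Sect.\ \ref{sec:free} we add, for completeness, the much easier free
counterpart. It is independent of the rest, and we claim no simplification
there.

\section{Quadratic Bosonic Fock Space}\label{sec:space}
Let $(M,\mu)$ be a $\sigma$-finite measure space and let
$\A=L^2(\mu)\cap L^\infty(\mu)$. We write $\mu(f)=\int f\,d\mu$ and
$\langle\phi,\psi\rangle=\mu(\bar\phi\psi)$. Until Sect.\ \ref{sec:free} the
letters $\phi,\psi,\chi,u,v$ stand for elements of $\A$, and $\zeta,\eta$
for elements of $L^\infty(\mu)$. Let $\A^{\stimes k}$ be the space of
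symmetric tensors in the algebraic power $\A^{\otimes k}$, with
$\A^{\stimes0}=\C\Omega$. By polarization it is spanned by the powers
$u^{\otimes k}$.

\begin{definition}
Fix $\kappa,\gamma>0$. Declare tensors of different degrees orthogonal, and
put $\|\Omega\|=1$ and
\begin{equation}\label{eq:form}
\langle\chi_1\otimes\cdots\otimes\chi_k,\psi_1\otimes\cdots\otimes\psi_k\rangle
=\frac{\kappa^k}{k!}\sum_\pi\prod_{B\in\pi}\frac{\gamma}{|B|}\,
\mu\Big(\prod_{i\in B}\bar\chi_i\psi_i\Big).
\end{equation}
Here $\pi$ runs over the ordered partitions of $\{1,\dots,k\}$, that is,
partitions with a linear order inside each block and no order among the
blocks. For $X=\chi_1\otimes\cdots\otimes\chi_k$ put
\begin{align*}
\bs_\psi X&=\sum_{i=0}^k\chi_1\otimes\cdots\otimes\chi_i\otimes\psi\otimes
\chi_{i+1}\otimes\cdots\otimes\chi_k,\\
n_\zeta X&=\sum_{i=1}^k\chi_1\otimes\cdots\otimes\zeta\chi_i\otimes\cdots
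\otimes\chi_k,\\
b_\phi X&=\kappa\gamma\langle\phi,\chi_1\rangle\,\chi_2\otimes\cdots\otimes\chi_k
+\kappa\sum_{i=2}^k\chi_2\otimes\cdots\otimes\chi_i\bar\phi\chi_1\otimes
\cdots\otimes\chi_k,
\end{align*}
and let $\bs_\psi\Omega=\psi$, $n_\zeta\Omega=b_\phi\Omega=0$.
\end{definition}

As in \cite[Sect.\ 5]{S}, think of tensors as functions on $M^k$. The term
of a partition $\pi$ with $m$ blocks is a positive multiple of the
$L^2(\mu^{\otimes m})$ scalar product of the functions obtained by equating
the variables in each block. The partition into singletons gives a multiple
of the scalar product of $L^2(\mu^{\otimes k})$. Hence (\ref{eq:form}) is
positive definite, and we denote the completion of $\A^{\stimes k}$ by
$\Ha_k$. Since $n_\zeta$ multiplies by $\zeta(x_1)+\cdots+\zeta(x_k)$, in
degree $k$ we have
\begin{equation}\label{eq:number}
[n_\zeta,n_\eta]=0,\qquad
\langle n_\zeta\Phi,\Psi\rangle=\langle\Phi,n_{\bar\zeta}\Psi\rangle,\qquad
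\|n_\zeta\|\le k\|\zeta\|_\infty .
\end{equation}

The constant $\gamma$ can be absorbed into $\mu$. The constant $\kappa$
disappears if we divide $b_\phi$ by $\kappa$ and the scalar product in
degree $k$ by $\kappa^k$. Thus in the proofs of the next section we may and
do take $\kappa=\gamma=1$.

\section{Quadratic Bosonic Operators on a Formal Series}\label{sec:proof}
Our operators act degree by degree on formal series of tensors, in
particular on
$$e(u)=\Omega+u+u^{\otimes2}+u^{\otimes3}+\cdots.$$
Two operators of the same degree which agree on every $e(u)$ agree on all
symmetric tensors. We write
$\partial_\psi F(u)=\frac{d}{ds}F(u+s\psi)|_{s=0}$, with $s$ real. In each
degree this will be the derivative of a polynomial in $s$.

\begin{lemma}\label{lem:series}
We have
\begin{align}
\bs_\psi e(u)&=\partial_\psi e(u),\label{eq:cre}\\
n_\zeta e(u)&=\bs_{\zeta u}\,e(u),\label{eq:num}\\
b_\phi e(u)&=\kappa\big(\gamma\langle\phi,u\rangle+\bs_{\bar\phi u^2}\big)e(u).
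\label{eq:ann}
\end{align}
\end{lemma}
\begin{proof}
The first formula is the Leibniz rule. For the other two, put
$\chi_1=\dots=\chi_k=u$ in the definitions, reading negative powers as zero:
$$n_\zeta u^{\otimes k}=\bs_{\zeta u}u^{\otimes(k-1)},\qquad
b_\phi u^{\otimes k}=\langle\phi,u\rangle u^{\otimes(k-1)}
+\bs_{\bar\phi u^2}u^{\otimes(k-2)}.\qedhere$$
\end{proof}

In particular all three operators preserve symmetric tensors. The vacuum is
cyclic, because $(\bs_u)^k\Omega=k!\,u^{\otimes k}$.

\begin{theorem}\label{thm:adjoint}
For all symmetric tensors $\Phi,\Psi$ we have
$\langle b_\phi\Phi,\Psi\rangle=\langle\Phi,\bs_\phi\Psi\rangle$.
\end{theorem}
\begin{proof}
For formal series of tensors put
$\langle\Phi,\Psi\rangle_t=\sum_kt^k\langle\Phi_k,\Psi_k\rangle\in\C[[t]]$.
The $m$ blocks of an ordered partition can be placed in a row in $m!$ ways,
and such a row is one of the $k!$ arrangements of $1,\dots,k$ cut into
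pieces of lengths $j_1,\dots,j_m\ge1$. So (\ref{eq:form}) gives
$$\langle u^{\otimes k},v^{\otimes k}\rangle=\sum_m\frac1{m!}
\sum_{j_1+\dots+j_m=k}\ \prod_{p=1}^m\frac{\mu(\bar u^{j_p}v^{j_p})}{j_p},$$
that is,
\begin{equation}\label{eq:kernel}
K:=\langle e(u),e(v)\rangle_t=\exp\sum_{j\ge1}\frac{t^j}{j}\,\mu(\bar u^jv^j).
\end{equation}
Differentiate this in $v$ and in $u$. By (\ref{eq:cre}),
\begin{align}
\langle e(u),\bs_\phi e(v)\rangle_t
&=tK\sum_{j\ge0}t^j\mu(\phi\,\bar u^{j+1}v^j),\label{eq:dv}\\
\langle\bs_\psi e(u),e(v)\rangle_t
&=K\sum_{j\ge1}t^j\mu(\bar\psi\,\bar u^{j-1}v^j).\label{eq:du}
\end{align}
Now (\ref{eq:ann}), together with (\ref{eq:du}) for $\psi=\bar\phi u^2$,
yields
$$\langle b_\phi e(u),e(v)\rangle_t
=K\mu(\phi\bar u)+K\sum_{j\ge1}t^j\mu(\phi\,\bar u^{j+1}v^j).$$
Multiplied by $t$, this is (\ref{eq:dv}). The coefficient of $t^k$ gives the
assertion for $\Phi=u^{\otimes k}$ and $\Psi=v^{\otimes(k-1)}$, which
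suffices.
\end{proof}

\begin{theorem}\label{thm:comm}
On symmetric tensors we have $[\bs_\phi,\bs_\psi]=[b_\phi,b_\psi]=0$ and
\begin{gather*}
[b_\phi,\bs_\psi]=\kappa\gamma\langle\phi,\psi\rangle+2\kappa\,n_{\bar\phi\psi},\\
[n_\zeta,\bs_\psi]=\bs_{\zeta\psi},\qquad [b_\psi,n_\zeta]=b_{\bar\zeta\psi}.
\end{gather*}
\end{theorem}
\begin{proof}
Creation operators commute by (\ref{eq:cre}), since partial derivatives do.
Apply $\partial_\psi$ to (\ref{eq:num}) and (\ref{eq:ann}). On the left,
$e(u)$ becomes $\bs_\psi e(u)$. On the right, the term in which
$\partial_\psi$ falls on $e(u)$ is $\bs_\psi n_\zeta e(u)$, respectively
$\bs_\psi b_\phi e(u)$, because creation operators commute. What remains is
\begin{align*}
[n_\zeta,\bs_\psi]\,e(u)&=\bs_{\zeta\psi}\,e(u),\\
[b_\phi,\bs_\psi]\,e(u)&=\big(\langle\phi,\psi\rangle+2\bs_{\bar\phi\psi u}\big)e(u)
=\big(\langle\phi,\psi\rangle+2n_{\bar\phi\psi}\big)e(u).
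\end{align*}
The other two relations follow by taking adjoints.
\end{proof}

\begin{theorem}\label{thm:norm}
For $k\ge1$ the operators $b_\phi:\A^{\stimes k}\to\A^{\stimes(k-1)}$ and
$\bs_\phi:\A^{\stimes(k-1)}\to\A^{\stimes k}$ satisfy
$$\|b_\phi\|^2=\|\bs_\phi\|^2\le
\kappa k\big(\gamma\|\phi\|_2^2+(k-1)\|\phi\|_\infty^2\big).$$
\end{theorem}
\begin{proof}
The two norms are equal by Theorem \ref{thm:adjoint}. Call their square
$c_k$, and put $c_0=0$. For a unit vector $\Psi\in\A^{\stimes k}$, Theorem
\ref{thm:comm} and (\ref{eq:number}) give
$$\|\bs_\phi\Psi\|^2=\|b_\phi\Psi\|^2+\langle\Psi,[b_\phi,\bs_\phi]\Psi\rangle
\le c_k+\|\phi\|_2^2+2k\|\phi\|_\infty^2 .$$
Thus $c_{k+1}\le c_k+\|\phi\|_2^2+2k\|\phi\|_\infty^2$, and summation
finishes the proof.
\end{proof}

Consequently the operators extend continuously to each $\Ha_k$, and
(\ref{eq:number}) and Theorems \ref{thm:adjoint}--\ref{thm:norm} remain true
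there.

\section{Renormalized Commutation Relations}\label{sec:relations}
For $\kappa=2$ and $\gamma=\gamma_0$ the scalar product and the operators
are those of \cite{S}. Theorem \ref{thm:norm} implies the bound
$$\|b_\phi\|=\|\bs_\phi\|\le
\sqrt{2k}\,\big(\sqrt{\gamma_0}\,\|\phi\|_2+(k-1)\|\phi\|_\infty\big)$$
stated there. Together with (\ref{eq:number}) and Theorems
\ref{thm:adjoint} and \ref{thm:comm}, this gives \cite[Theorems 2--4]{S},
apart from the factor $2$ printed in $[n_\zeta,\bs_\psi]$ and
$[b_\psi,n_\zeta]$. That factor cannot be right for these operators, since
$[n_\zeta,\bs_\psi]\Omega=\zeta\psi=\bs_{\zeta\psi}\Omega$. The intended
relations are obtained from a different choice of constants in Theorem
\ref{thm:comm}.

\begin{corollary}
Let $\kappa=4$, $\gamma=\gamma_0/2$ and $N_\zeta=2n_\zeta$. Then $b_\phi$,
$\bs_\phi$, $N_\zeta$ form a $\star$-representation of \eqref{eq:swn} on the
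algebraic direct sum of the spaces $\Ha_k$. The vector $\Omega$ is cyclic
and $b_\phi\Omega=N_\zeta\Omega=0$.
\end{corollary}

\begin{remark}
The bound of Theorem \ref{thm:norm} is attained. If $\phi$ is the indicator
of a set of measure $l$, $0<l<\infty$, then
$$b_\phi\bs_\phi\,\phi^{\otimes(k-1)}
=\kappa k(\gamma l+k-1)\,\phi^{\otimes(k-1)}.$$
\end{remark}

\begin{remark}
In \cite{S} the spaces are built from continuous functions, and the
operators are extended to $L^2\cap L^\infty$ afterwards. This leads to the
same $\Ha_k$. Indeed, for a Radon measure Lusin's theorem makes every
$u\in\A$ an $L^2$ limit of uniformly bounded continuous functions $u_r$.
Then $u_r^j\to u^j$ in $L^2$ for every $j\ge1$, so
$u_r^{\otimes k}\to u^{\otimes k}$ in $\Ha_k$ by (\ref{eq:kernel}).
\end{remark}

\begin{remark}
The computations also cover the noncommutative algebras with a tracial state
$\mu$ mentioned in \cite{S}, for which the form need not be positive. One
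replaces $\bar\phi u^2$ by $u\phi^\star u$ in (\ref{eq:ann}), and
$\bar u^jv^j$ by $(u^\star v)^j$ in (\ref{eq:kernel}). By traciality both
series compared in the proof of Theorem \ref{thm:adjoint} are equal to
$tK\sum_{j\ge0}t^j\mu((u^\star v)^ju^\star\phi)$. Since
$\partial_\psi(u\phi^\star u)=\psi\phi^\star u+u\phi^\star\psi$, the term
$2n_{\bar\phi\psi}$ in Theorem \ref{thm:comm} becomes the left number
operator of $\psi\phi^\star$ plus the right number operator of
$\phi^\star\psi$.
\end{remark}

\section{The Free Case}\label{sec:free}
Now let $\A$ be any associative $\star$-algebra with a state $\mu$. Put
$\|x\|_2^2=\mu(x^\star x)$, and let $\|x\|_\infty$ be the norm of left
multiplication by $x$ with respect to $\|\cdot\|_2$. (This is how the
$L^\infty$ norm of \cite[Sect.\ 7]{S} has to be read, as $n_x$ in degree one
shows.) On the graded space $\bigoplus_k\A^{\otimes k}$ put
$$\langle\psi_1\otimes\cdots\otimes\psi_k,\chi_1\otimes\cdots\otimes\chi_k\rangle
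=\sum_\pi\prod_{B\in\pi}\gamma\,\mu\big((\psi_B)^\star\chi_B\big).$$
Here $\pi$ runs over partitions of $\{1,\dots,k\}$ into intervals, and
$\chi_B$ is the product of the $\chi_i$, $i\in B$, in increasing order. Each
term is a tensor product of positive semidefinite forms, applied to the
block products. Let $b_\phi\Omega=n_\zeta\Omega=0$ and
\begin{gather*}
\bs_\phi X=\phi\otimes X,\qquad n_\zeta(\chi\otimes X)=\zeta\chi\otimes X,\\
b_\phi(\chi\otimes X)=\gamma\mu(\phi^\star\chi)X+n_{\phi^\star\chi}X .
\end{gather*}

\begin{theorem}[{\cite[Theorems 5--7]{S}}]
The adjoints of $b_\phi$ and $n_\zeta$ are $\bs_\phi$ and $n_{\zeta^\star}$,
and
\begin{gather*}
b_\phi\bs_\psi=\gamma\mu(\phi^\star\psi)+n_{\phi^\star\psi},\qquad
n_\zeta n_\eta=n_{\zeta\eta},\\
n_\zeta\bs_\psi=\bs_{\zeta\psi},\qquad b_\psi n_\zeta=b_{\zeta^\star\psi},\\
\|n_\zeta\|\le\|\zeta\|_\infty,\qquad
\|b_\phi\|^2=\|\bs_\phi\|^2\le\gamma\|\phi\|_2^2+\|\phi\|_\infty^2 .
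\end{gather*}
\end{theorem}
\begin{proof}
The four relations restate the definitions. The operator $n_\zeta$
multiplies the first block product on the left by $\zeta$, which gives its
adjoint and its bound. Following \cite{S}, separate the partitions having
$\{1\}$ as a block from the others:
$$\langle\phi\otimes\Psi,\chi\otimes X\rangle
=\gamma\mu(\phi^\star\chi)\langle\Psi,X\rangle
+\langle\Psi,n_{\phi^\star\chi}X\rangle
=\langle\Psi,b_\phi(\chi\otimes X)\rangle.$$
This is adjointness; in particular all the operators preserve null vectors.
Taking $\chi=\phi$ and $X=\Psi$ we get
$\|\bs_\phi\Psi\|^2=\gamma\|\phi\|_2^2\|\Psi\|^2+\|n_\phi\Psi\|^2$, and the
last estimate follows.
\end{proof}

\begin{thebibliography}{FJW2}

\bibitem[AD]{AD} L.~Accardi, A.~Dhahri, \emph{The quadratic Fock functor},
arXiv:0910.2454.

\bibitem[ADS]{ADS} L.~Accardi, A.~Dhahri, M.~Skeide, \emph{Extending the set
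of quadratic exponential vectors}, arXiv:0812.0089.

\bibitem[AFS]{AFS} L.~Accardi, U.~Franz, M.~Skeide, \emph{Renormalized
squares of white noise and other non-Gaussian noises as L\'evy processes on
real Lie algebras}, Commun. Math. Phys. \textbf{228} (2002), 123--150.

\bibitem[ALV]{ALV} L.~Accardi, Y.~G.~Lu, I.~V.~Volovich, \emph{White noise
approach to classical and quantum stochastic calculi}, Centro Vito Volterra
preprint 375, 1999.

\bibitem[AS1]{AS1} L.~Accardi, M.~Skeide, \emph{Hilbert module realization
of the square of white noise and finite difference algebras}, Mat. Zametki
\textbf{68} (2000), 803--818.

\bibitem[AS2]{AS2} L.~Accardi, M.~Skeide, \emph{On the relation of the
square of white noise and the finite difference algebra}, Infin. Dimens.
Anal. Quantum Probab. Relat. Top. \textbf{3} (2000), 185--189.

\bibitem[Ba]{Ba} V.~Bargmann, \emph{Irreducible unitary representations of
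the Lorentz group}, Ann. of Math. \textbf{48} (1947), 568--640.

\bibitem[Bo]{Bo} A.~Boukas, \emph{An example of a quantum exponential
process}, Monatsh. Math. \textbf{112} (1991), 209--215.

\bibitem[FJW1]{FJW1} S.~Floreani, S.~Jansen, S.~Wagner, \emph{Intertwinings
for continuum particle systems: an algebraic approach}, SIGMA \textbf{20}
(2024), 046; arXiv:2311.08763.

\bibitem[FJW2]{FJW2} S.~Floreani, S.~Jansen, S.~Wagner,
\emph{Representations of the $su(1,1)$ current algebra and probabilistic
perspectives}, arXiv:2402.07493.

\bibitem[L]{L} E.~Lytvynov, \emph{The square of white noise as a Jacobi
field}, arXiv:math/0401370.

\bibitem[S]{S} P.~\'Sniady, \emph{Quadratic bosonic and free white noises},
Commun. Math. Phys. \textbf{211} (2000), 615--628; arXiv:math-ph/0303048.
Numbering follows the arXiv version.

\end{thebibliography}
\end{document}
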